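\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\tJ}{\widetilde J}
\newcommand{\isoto}{\stackrel{\sim}{\longrightarrow}}

\begin{document}

\title[Superspecial KR strata via Lie algebras]{Superspecial Kottwitz-Rapoport strata\\ via Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"ortz and Yu proved that the superspecial Kottwitz-Rapoport strata of the
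Siegel modular variety with Iwahori level structure are disjoint unions of
Deligne-Lusztig varieties. We give a short proof which works with the Lie
algebras of the abelian varieties. It yields an isomorphism of schemes for
every prime $p$, and uses neither Dieudonn\'e modules nor deformation theory
nor $p$-adic uniformization.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $k$ an algebraic closure of $\Fp$, and $g\ge1$ an
integer. Put $I=\{0,\dots,g\}$. The Siegel modular variety $\calA_I$ over
$k$ with Iwahori level structure classifies tuples
\[
(A_0\to A_1\to\cdots\to A_g,\ \lambda_0,\ \lambda_g,\ \eta).
\]
The arrows are isogenies of degree $p$ between $g$-dimensional abelian
schemes, $\lambda_0$ and $\lambda_g$ are principal polarizations of the two
ends, $\lambda_g$ pulls back to $p\lambda_0$, and $\eta$ is a symplectic
level-$N$ structure on $A_0$, for a fixed $N\ge3$ prime to $p$. For
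$\emptyset\ne J\subseteq I$, keeping only the $A_j$ with $j\in J$ defines a
morphism $\pi_{J,I}\colon\calA_I\to\calA_J$ to a moduli space of partial
chains.

The space $\calA_I$ is the union of the Kottwitz-Rapoport (KR) strata
$\calA_{w\tau}$. Here $w$ lies in the affine Weyl group
$W_a=\langle s_0,\dots,s_g\rangle$ of $GSp_{2g}$, and $\tau$ is the element
of length zero which indexes the minimal stratum. Following \cite{GY}, we
write $W_J$ for the subgroup generated by the $s_i$ with $i\notin J$.

Let $G'$ be the automorphism group, over $\mathbb Q_p$, of a principally
polarized superspecial abelian variety of dimension $g$. It is the non-split
inner form of $Sp_{2g}$, and Frobenius acts on the vertex set $I$ of its
affine Dynkin diagram $\widetilde C_g$ by $i\mapsto g-i$. A non-empty subset
$J$ stable under this involution determines a parahoric subgroup of $G'$
with Weyl group $W_J$. Let $\overline G{}'_J$ be the maximal reductive
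quotient of its special fiber. For $v\in W_J$, the Deligne-Lusztig variety
$X(v)$ of \cite{DL} consists of the Borel subgroups $B$ of
$\overline G{}'_J$ for which the relative position of $B$ and its Frobenius
image is $v$. The main theorem of G\"ortz and Yu (\cite{GY}, Theorem 1.2,
and in general Proposition 6.1, Theorem 6.3 and Corollary 6.5) is the
following.

\begin{thm}\label{main}
Let $J\subseteq I$ be non-empty and stable under $i\mapsto g-i$.
\begin{enumerate}
\item For $x\in\pi_{J,I}(\calA_\tau)$, the scheme-theoretic fiber
$\pi_{J,I}^{-1}(x)$ is isomorphic to the flag variety of $\overline G{}'_J$,
in such a way that its intersection with $\calA_{w\tau}$ corresponds to
$X(w^{-1})$ for every $w\in W_J$.
\item For every $w\in W_J$ there is an isomorphism of $k$-schemes
\[
\calA_{w\tau}\isoto\coprod_{x\in\pi_{J,I}(\calA_\tau)}X(w^{-1}).
\]
If $J=\{0,g\}$, the index set can be identified with the image of
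$\calA_\tau$ in the moduli space $\calA_{\{0\}}$ of principally polarized
abelian varieties.
\end{enumerate}
\end{thm}

These are the \emph{superspecial} strata (see Corollary \ref{ssp}). By
\cite{GY2}, they are exactly the KR strata inside the supersingular locus.

The purpose of this note is to give a simpler proof. Here is the idea for
$J=\{0,g\}$. Continue the chain by duality to $A_0\to\cdots\to A_{2g}$. Its
KR stratum can be read off from the ranks of the maps between the Lie
algebras, and $w\in W_J$ says that $A_0\to A_g$ and $A_g\to A_{2g}$ vanish
on Lie algebras. Thus both are Frobenius isogenies, with kernel
$\alpha_p^g$. Over any base, subgroups of $\alpha_p^g$ are the same as
subbundles of its Lie algebra, so the fiber is a flag variety. Now
$\Lie A_g$ contains two flags: the kernels of the maps going out of it, and
the images of the maps coming in. The ranks of the composite maps express
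the relative position of these two flags, and the flag of images is the
Frobenius transform of the flag of kernels. This is the Deligne-Lusztig
condition. The argument for general $J$ is the same.

Let us compare this with earlier work. In \cite{GY}, the map from a fiber to
the flag variety is shown to be bijective over perfect fields by Dieudonn\'e
theory, and then to be an isomorphism by properness and Grothendieck-Messing
theory. The strata are matched by a computation in the $p$-adic group, and a
separate lemma shows that the fibers through $\calA_\tau$ cover each
stratum. G\"ortz and Hoeve \cite{GHo} carry this proof over to parahoric
level. A second approach starts from the decomposition of affine
Deligne-Lusztig varieties in G\"ortz and He \cite[\S2.2]{GHe}; Wang
\cite{Wang} explains how it gives the result of \cite{GY}. Its
group-theoretic step is short and applies to general groups. The passage to
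$\calA_I$, however, needs Dieudonn\'e theory and Rapoport-Zink
uniformization, and by itself it describes only points or perfections. For
recent results of the same kind on unitary Rapoport-Zink spaces, see Muller
\cite{Muller}. Below, the map to the flag variety has an explicit inverse,
the strata are matched by Lemma \ref{key}, and the covering statement
reduces to $X(1)\neq\emptyset$.

Several ingredients are borrowed. Parametrizing isogenies by subspaces of
the Lie algebra of $\alpha_p^n$ goes back to Moret-Bailly \cite{MB} and is
basic in the work of Li and Oort \cite{LO}. The closest precedent for
Proposition \ref{fiber} is a lemma of Hoeve \cite[Lemma 3.1]{Hoeve}, who
treats Lagrangian subspaces in this way in his study of Ekedahl-Oort strata.
The ranks in Lemma \ref{rank} are the numerical invariants of
\cite[\S2.5]{GY}, although they are not used there to prove Theorem
\ref{main}. Describing strata by the relative position of a flag and a
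conjugate flag is the method of Ekedahl and van der Geer \cite{EvdG}, who
work in de Rham cohomology. What we add is the observation that the whole
proof, including the Frobenius structure of the flag variety and the
identification of the strata, can be carried out on the Lie algebras. We use
the definitions of \cite{GY}, but none of its results.

In Section 2 we fix notation and compute the ranks. In Section 3 we identify
the fibers with flag varieties, and in Section 4 we prove the theorem.
Section 5, which is not needed for the proof, recovers two further
statements of \cite{GY}.

\section{KR strata and Lie algebras}

Sections \ref{chains} and \ref{KR} only recall definitions; see also
\cite{NG} and \cite{Haines}. Throughout, $J$ is as in Theorem \ref{main} and
$\pi=\pi_{J,I}$. We write $F$ and $V$ for relative Frobenius and
Verschiebung, and $A[F]$ for the kernel of $F\colon A\to A^{(p)}$.

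\subsection{Periodic chains}\label{chains}
Given a point of $\calA_I$, put $A_{-i}=A_i^\vee$, and use $\lambda_0$ and
$\lambda_g$ to identify $A_0$ with $A_0^\vee$ and $A_g$ with $A_{-g}$.
Continuing periodically, we get abelian schemes $A_i$ for $i\in\Z$ and
isogenies $\alpha_{a,b}\colon A_a\to A_b$ of degree $p^{b-a}$ for $a\le b$,
with
\[
A_{i+2g}=A_i,\qquad \alpha_{i,i+2g}=p,\qquad A_{-i}=A_i^\vee,\qquad
\alpha_{a,b}^\vee=\alpha_{-b,-a}.
\]
If $a+b\in2g\Z$, then $\alpha_{a,b}$ is a pull-back of $\lambda_0$ or
$\lambda_g$, and hence a polarization.

The image of the point in $\calA_J$ consists of the $A_j$ for $j\in J$, the
isogenies between them, the polarizations $\alpha_{j,2g-j}$, and the level
structure (which is transported along the $p$-power isogenies).
Equivalently, it is the subchain indexed by $\tJ=\pm J+2g\Z$, with its
periodicity, duality and level structure. Since $N\ge3$, these objects have
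no non-trivial automorphisms.

The assumption on $J$ gives $\tJ+g=\tJ$. For $j\in\tJ$ let $j^+$ be the next
element of $\tJ$, so that
\begin{equation}\label{gap}
j<j^+\le j+g .
\end{equation}
We put $j^*=-j^+$; the isogeny dual to $\alpha_{j,j^+}$ is then
$\alpha_{j^*,(j^*)^+}$.

\subsection{The KR stratification}\label{KR}
Let $e_1,\dots,e_{2g}$ be the standard basis of the symplectic space
$k((t))^{2g}$, in which $e_m$ is paired with $e_{2g+1-m}$. Define $f_m$ for
$m\in\Z$ by $f_m=e_{2g+1-m}$ for $1\le m\le 2g$ and $f_{m+2g}=tf_m$. Let
$L_i$ be the $k[[t]]$-lattice spanned by the $f_m$ with $m>i$. (In
\cite{GY} it is called $\lambda_{-i}$.) Then $tL_i=L_{i+2g}$, and $L_{-i}$
is the dual of $L_i$.

The extended affine Weyl group permutes the lines $kf_m$, and so acts on
$\Z$. The reflection $s_i$ interchanges $m$ and $m+1$ for all
$m\equiv\pm i\bmod 2g$, and $\tau(m)=m+g$. The parabolic subgroup $W_J$ is
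the common stabilizer in $W_a$ of the lattices $L_j$, $j\in\tJ$. In other
words, it consists of the elements which preserve every interval $(j,j^+]$.

Let $\omega_i=(\Lie A_i)^\vee\subset H_i=H^1_{DR}(A_i)$ be the Hodge
filtration. A $k$-point of $\calA_I$ lies in $\calA_{w\tau}$ if there is an
isomorphism of polarized periodic chains $(H_i)_i\cong(L_i/tL_i)_i$ under
which
\begin{equation}\label{defKR}
\omega_i=w\tau L_i/tL_i=wL_{i+g}/L_{i+2g}\qquad\text{for all }i.
\end{equation}
Every point satisfies this for exactly one $w\in W_a$. The strata are
locally closed and are given the reduced structure. A non-empty stratum
$\calA_{w\tau}$ has dimension $\ell(w)$; of this we only need that
$\calA_\tau$ is finite.

\subsection{Ranks}
For $w\in W_a$ and $a,c\in\Z$ put
\[
n_w(a,c)=\#\{m>c;\ w(m)\le a\}.
\]
One recovers $w$ from these numbers, since
\begin{equation}\label{recover}
w(c)\le a\iff n_w(a,c-1)-n_w(a,c)=1 .
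\end{equation}
In particular, an element $w\in W_J$ is determined by the $n_w(a,c)$ with
$j\le a,c\le j^+$, $j\in\tJ$.

\begin{lm}\label{rank}
Let $(A_i)_i\in\calA_{w\tau}(k)$.
\begin{enumerate}
\item For $a\le c+g$ we have $\rk\Lie\alpha_{a,c+g}=n_w(a,c)$.
\item We have $w\in W_J$ if and only if
\begin{equation}\label{frob}
\ker\alpha_{j,j+g}=A_j[F]\qquad\text{for all }j\in\tJ .
\end{equation}
\end{enumerate}
\end{lm}

\begin{proof}
The transpose of $\Lie\alpha_{a,c+g}$ is $\omega_{c+g}\to\omega_a$. By
\eqref{defKR} its image is $(wL_{c+2g}+L_{a+2g})/L_{a+2g}\cong(wL_c+L_a)/L_a$,
which has dimension $n_w(a,c)$. This proves (1).

An isogeny vanishes on Lie algebras if and only if it kills the Frobenius
kernel. As $\alpha_{j,j+g}$ has degree $p^g$, part (1) gives
\begin{equation}\label{onej}
\ker\alpha_{j,j+g}=A_j[F]\iff n_w(j,j)=0\iff wL_j\subseteq L_j\iff wL_j=L_j .
\end{equation}
The last step holds because $w$ is represented by an element of determinant
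$1$. This proves (2).
\end{proof}

\section{The fibers of the projection}

\subsection{Reminder on finite group schemes and isogenies}
We need two classical facts. For the first, see
\cite[Exp.~VII$_{\rm A}$, \S7]{SGA3}, or \cite[\S2]{dJ} for the Cartier dual
statement.

\begin{fact}\label{heightone}
Over a scheme $S$ of characteristic $p$, the functor $\Lie$ is an
equivalence from finite locally free commutative group schemes killed by $F$
to vector bundles with a $p$-linear endomorphism. The endomorphism is
induced by $V$, and groups of order $p^n$ correspond to bundles of rank $n$.
\end{fact}

In particular, a group $K$ killed by both $F$ and $V$ is the Frobenius
kernel of the vector group $\Lie K$, so it is locally isomorphic to
$\alpha_p^n$. For such $K$, the map $C\mapsto\Lie C$ is a bijection from
finite locally free subgroups of $K$ to subbundles of $\Lie K$. The Cartier
dual $K^D$ is of the same kind, and
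$\Lie K^D=\Hom(K,\mathbb G_a)=(\Lie K)^\vee$, functorially in $K$. Hence the
annihilator $C^\perp=\ker(K^D\to C^D)$ of $C$ satisfies
\begin{equation}\label{perp}
\Lie(C^\perp)=(\Lie C)^\perp .
\end{equation}

\begin{fact}\label{isog}
Let $f\colon A\to B$ be an isogeny of abelian schemes.
\begin{enumerate}
\item There is a canonical isomorphism $\ker f^\vee=(\ker f)^D$, compatible
with base change. If $f=f_2f_1$ with isogenies $f_1,f_2$, then
$(\ker f_1)^\perp=\ker f_2^\vee$.
\item If $\lambda\colon B\to B^\vee$ is a homomorphism and $f^\vee\lambda f$
is a polarization, then $\lambda$ is a polarization.
\item If the base is $k$ and $f$ has prime degree, then every polarization
of $A$ which kills $\ker f$ is the pull-back of a polarization of $B$.
\end{enumerate}
\end{fact}

For (1) see \cite[\S15]{Mumford} and \cite[\S1]{Oda}. Part (2) is checked on
geometric fibers; there some $n^2\lambda$ is a polarization, and
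\cite[\S23, Theorem 3]{Mumford} applies. Part (3) holds because a theta
group over a group of prime order is commutative and therefore splits
\cite[\S23, Lemma 1 and Theorem 2]{Mumford}. None of this excludes $p=2$.

\subsection{The flag variety attached to a point}\label{flags}
Let $\Sigma\subset\calA_J(k)$ be the image of
$\bigcup_{w\in W_J}\calA_{w\tau}(k)$, and fix
$x=(A_j)_{j\in\tJ}\in\Sigma$. By \eqref{frob} there are unique isomorphisms
$\varphi_j\colon A_j^{(p)}\to A_{j+g}$ such that
\begin{equation}\label{phi}
\varphi_jF=\alpha_{j,j+g},\qquad\text{and then}\qquad
V=\alpha_{j+g,j+2g}\,\varphi_j ,
\end{equation}
since $VF=p=\alpha_{j,j+2g}$. By \eqref{frob} for the index $j+g$, the
kernel of $V$ is $A_j^{(p)}[F]=A_j[F]^{(p)}$. So $A_j[F]$ is killed by $F$
and $V$. Put
\[
K_j=\ker\alpha_{j,j^+},\qquad E_j=\Lie K_j\qquad(j\in\tJ).
\]
By \eqref{gap} we have $K_j\subseteq A_j[F]$. Thus $K_j$ is killed by $F$
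and $V$, and $\dim E_j=j^+-j$.

Fact \ref{isog}(1) gives $K_{j^*}=K_j^D$, and hence perfect pairings
$\langle\ ,\ \rangle\colon E_j\times E_{j^*}\to k$. It also gives
$C^{\perp\perp}=C$ for $C\subseteq K_j$. So the pairings attached to $j$ and
to $j^*$ define the same orthogonality relation, and are therefore
proportional.

If $j^*\equiv j\bmod 2g$, then the pairing on $E_j=E_{j^*}$ is alternating.
Indeed, $\alpha_{j,j^+}$ is then a polarization. Any line in $E_j$ is the
Lie algebra of a subgroup $C\subseteq K_j$ of order $p$. With
$q\colon A_j\to A_j/C$, Fact \ref{isog}(3) gives
$\alpha_{j,j^+}=q^\vee\lambda q$ for a polarization $\lambda$. Hence
$C^\perp=\ker(\lambda q)\supseteq C$, and the line is isotropic.

Let $G_x\subseteq\prod_{j\in\tJ/2g\Z}GL(E_j)$ be the subgroup which
preserves the pairings. If $J=\{j_0<\dots<j_r\}$, so that $j_r=g-j_0$, then
\begin{equation}\label{group}
G_x\cong Sp_{2j_0}\times GL_{j_1-j_0}\times\dots\times GL_{j_r-j_{r-1}}
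\times Sp_{2j_0}.
\end{equation}
Let $\calB_x$ be its flag variety. An $S$-point $U$ of $\calB_x$ is a
$2g$-periodic family of complete flags of subbundles
\[
0=U_{j,j}\subset U_{j,j+1}\subset\dots\subset U_{j,j^+}=E_j\otimes\mathcal O_S
\quad(j\in\tJ),\qquad\text{with}\quad U_{j^*,-i}=U_{j,i}^\perp .
\]

\begin{prop}\label{fiber}
Setting $U_{j,i}=\Lie\ker\alpha_{j,i}$ defines an isomorphism of schemes
$\pi^{-1}(x)\isoto\calB_x$.
\end{prop}

\begin{proof}
We compare $S$-points for an arbitrary $k$-scheme $S$. Disregard duality at
first, and consider the extensions of $x_S$ to a periodic chain
$(A_i)_{i\in\Z}$ of isogenies of degree $p$. Up to unique isomorphism, they
correspond to periodic families of complete flags of finite locally free
subgroups in the $K_{j,S}$, by
\[
C_{j,i}=\ker\alpha_{j,i},\qquad A_i=A_{j,S}/C_{j,i}\qquad(j\le i\le j^+).
\]
By Fact \ref{heightone}, these correspond to periodic families of complete
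flags of subbundles $U_{j,i}=\Lie C_{j,i}$ in the $E_j\otimes\mathcal O_S$.

If $(A_i)_i$ is an extension of $x_S$, then so is $(A_{-i}^\vee)_i$. By Fact
\ref{isog}(1) and \eqref{perp}, the subbundle with index $(j^*,-i)$ of the
latter is $U_{j,i}^\perp$. Therefore the identifications $A_{-j}=A_j^\vee$
of $x_S$ extend to the whole chain, necessarily uniquely, if and only if
$U\in\calB_x(S)$.

In that case we obtain isomorphisms $\lambda_0\colon A_0\to A_0^\vee$ and
$\lambda_g\colon A_g\to A_g^\vee$. For $j\in J$ they pull back to the
polarizations $\alpha_{-j,j}$ and $\alpha_{j,2g-j}$ of $x_S$, so they are
polarizations by Fact \ref{isog}(2). The equation $\alpha_{0,2g}=p$ says
that $\lambda_g$ pulls back to $p\lambda_0$, and the level structure is
determined by that of $x$. So the self-dual extensions are precisely the
$S$-points of $\pi^{-1}(x)$.
\end{proof}

\begin{remark}
The annihilator of $U_{j,i}$ in $E_j^\vee$, a quotient of $\omega_j$, is the
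image of $\omega_i$. So up to linear duality this is the morphism considered
in \cite[Proposition 6.1]{GY}.
\end{remark}

\section{Superspecial strata as Deligne-Lusztig varieties}

\subsection{The Frobenius structure}
We keep the point $x\in\Sigma$. The $\varphi_j$ commute with the transition
maps, as one sees by composing with the epimorphism $F$. They also respect
duality. Indeed, since $F$ is dual to $V$, the two equations \eqref{phi} give
\[
V\varphi_j^\vee=\alpha_{-j-g,-j}=V\varphi_{-j}^{-1},
\]
so that $\varphi_j^\vee=\varphi_{-j}^{-1}$. Hence the $\varphi_j$ induce
isomorphisms $K_j^{(p)}\to K_{j+g}$ compatible with Cartier duality. As
$\Lie K_j^{(p)}=E_j\otimes_{k,\mathrm{Frob}}k$, we get $p$-linear bijections
\[
\Phi\colon E_j\to E_{j+g},\quad u\mapsto(\Lie\varphi_j)(u\otimes1),
\qquad\text{with}\quad\langle\Phi u,\Phi u'\rangle=\langle u,u'\rangle^p .
\]
The fixed vectors of $\Phi$ form an $\Fp$-structure on
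$\bigoplus_{j\in\tJ/2g\Z}E_j$, and $\Phi$ normalizes $G_x$. So $G_x$ is
defined over $\Fp$, with Frobenius $h\mapsto\Phi h\Phi^{-1}$. On
$\calB_x(k)$ the Frobenius is $U\mapsto\Phi U$, where
$(\Phi U)_{j+g,i+g}=\Phi(U_{j,i})$.

The vertices of the Dynkin diagram of $G_x$ correspond to the non-trivial
members of a flag, up to periodicity and orthogonal complement. For
$i\in I\smallsetminus J$ with $j<i<j^+$, we give the label $i$ to the vertex
belonging to $U_{j+g,i+g}$. (The shift by $g$ is that of $\tau$; it leads to
the normalization of \cite{GY}.) By \eqref{group}, the diagram is then
$\widetilde C_g$ with the vertices in $J$ removed. Frobenius adds $g$ to the
indices, so it acts on the diagram by $i\mapsto g-i$.

The group $\overline G{}'_J$ has the same diagram with the same action
\cite[\S3.5]{Tits}. An adjoint group over a finite field is quasi-split, and
is therefore determined by these data \cite[Ch.~16]{Springer}. The flag
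variety, its Frobenius and the relative position map $\inv$ depend only on
the adjoint group. We may thus identify $\calB_x$ with the flag variety of
$\overline G{}'_J$, so that
\[
X(v)(k)=\{U\in\calB_x(k);\ \inv(U,\Phi U)=v\}\qquad(v\in W_J).
\]

If $\inv(U,U')=v$, then with our labels each $E_{j+g}$ has a basis
$(u_m)_{j<m\le j^+}$ such that $U_{j+g,c+g}$ is spanned by the $u_m$ with
$m\le c$, and $U'_{j+g,a+g}$ by the $u_{v(m)}$ with $m\le a$. Hence for
$j\le a,c\le j^+$,
\begin{equation}\label{relpos}
\dim\frac{U'_{j+g,a+g}}{U'_{j+g,a+g}\cap U_{j+g,c+g}}
=\#\{m\le a;\ v(m)>c\}=n_{v^{-1}}(a,c).
\end{equation}

\subsection{Kernels and images}
The following lemma links the two stratifications.

\begin{lm}\label{key}
Let $(A_i)_i$ be a $k$-point of $\pi^{-1}(x)$, with flag $U$. For $j\in\tJ$
and $j\le i\le j^+$ we have, inside $\Lie A_{j+g}$,
\[
\ker\Lie\alpha_{j+g,i+g}=U_{j+g,i+g},\qquad
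\im\Lie\alpha_{i,j+g}=(\Phi U)_{j+g,i+g}.
\]
\end{lm}

\begin{proof}
The first equality is the definition of $U$. For the second, identify
$A_{j+g}$ with $A_j^{(p)}$ by $\varphi_j$. The composite
\[
A_i\xrightarrow{\ \alpha_{i,j+g}\ }A_j^{(p)}
\xrightarrow{\ \alpha_{j,i}^{(p)}\ }A_i^{(p)}
\]
is the Frobenius of $A_i$, because both maps become $\alpha_{j,i}^{(p)}F$
after composition with the epimorphism $\alpha_{j,i}$. So the composite
vanishes on Lie algebras, and
\[
\im\Lie\alpha_{i,j+g}\subseteq\ker\Lie\alpha_{j,i}^{(p)}=\Phi(U_{j,i}).
\]
It also follows that $\ker\alpha_{i,j+g}$ is killed by $F$. This group has
order $p^{j+g-i}$, so its Lie algebra has dimension $j+g-i$. Both sides of
the inclusion therefore have dimension $i-j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\in\Sigma$, and let $y$ be a $k$-point of $\pi^{-1}(x)$ with flag $U$.
Say $y\in\calA_{w\tau}$ and $U\in X(v)$. Condition \eqref{frob} depends only
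on $x$, so $w\in W_J$. For $j\le a,c\le j^+$ the isogeny $\alpha_{a,c+g}$
factors through $A_{j+g}$. Applying Lemma \ref{rank}, Lemma \ref{key} and
\eqref{relpos} in turn, we get
\[
n_w(a,c)=\rk\Lie\alpha_{a,c+g}
=\dim\frac{(\Phi U)_{j+g,a+g}}{(\Phi U)_{j+g,a+g}\cap U_{j+g,c+g}}
=n_{v^{-1}}(a,c).
\]
By \eqref{recover}, $v=w^{-1}$. So for every $w\in W_J$ the isomorphism of
Proposition \ref{fiber} maps the $k$-points of
$\calA_{w\tau}\cap\pi^{-1}(x)$ onto those of $X(w^{-1})$.

By Lang's theorem there is a Borel subgroup defined over $\Fp$, that is,
$X(1)\ne\emptyset$. So every fiber over $\Sigma$ meets $\calA_\tau$. Hence
$\Sigma=\pi(\calA_\tau)$, and this set is finite. Consequently
$\calA_{w\tau}$ is the disjoint union of the open and closed subschemes
$\calA_{w\tau}\cap\pi^{-1}(x)$, $x\in\Sigma$. Each of them is a reduced
locally closed subscheme of $\pi^{-1}(x)\cong\calB_x$ with the same
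$k$-points as $X(w^{-1})$, and so is equal to $X(w^{-1})$. This proves (1)
and the isomorphism in (2).

Finally, if $J=\{0,g\}$, then $x\in\Sigma$ is determined by
$(A_0,\lambda_0,\eta)$: we have $A_g=A_0/A_0[F]$, and $\lambda_g$ is
determined by its pull-back $p\lambda_0$.
\end{proof}

\section{Complements}

\subsection{Superspecial strata}
In \cite[Definition 4.3]{GY}, a stratum is called \emph{$i$-superspecial}
if, at each of its points, $A_i$ and $A_{g-i}$ are superspecial and
$A_i\to A_{g-i}^\vee=A_{i+g}$ is isomorphic to the Frobenius isogeny. The
next statement (\cite[Proposition 4.4]{GY}) confirms that Theorem \ref{main}
covers all these strata.

\begin{cor}\label{ssp}
A KR stratum $\calA_{w\tau}$ is $i$-superspecial if and only if
$w\in W_{\{i,g-i\}}$.
\end{cor}

\begin{proof}
By Oort \cite{Oort}, an abelian variety $A$ over $k$ is superspecial if and
only if $A[F]\cong\alpha_p^g$, that is, if and only if $V$ kills $A[F]$. So
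the condition is sufficient by the beginning of Section \ref{flags}.
Conversely, if $\alpha_{i,i+g}$ is the Frobenius of a superspecial $A_i$,
then $\alpha_{i+g,i+2g}$ is its Verschiebung and has kernel $A_{i+g}[F]$. By
\eqref{onej}, $w$ fixes $L_i$ and $L_{i+g}$. It then fixes their duals as
well, so $w\in W_{\{i,g-i\}}$.
\end{proof}

\subsection{Numerical characterization}
Lemma \ref{rank} also gives \cite[Theorem 1.1]{GY}, by essentially the count
made there. That theorem says that the left hand sides below are constant on
KR strata and distinguish them. Write $\rho(a,b)=\rk\Lie\alpha_{a,b}$, and
let $\alpha$ denote any transition map between the $H_i$. In the standard
chain one sees that $\alpha H_i=\ker(H_j\to H_{i-2g})$ inside $H_j$, and
$(\alpha H_j)^\perp=\ker(H_0\to H_{-j})$ inside $H_0$. Hence
\begin{align*}
\dim\omega_j/\alpha\omega_i&=g-\rho(j,i)&&(0\le j<i\le g),\\
\dim H_j/(\omega_j+\alpha H_i)&=i-j-\rho(i-2g,j)&&(0\le j<i\le g),\\
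\dim\bigl(\alpha\omega_i+(\alpha H_j)^\perp\bigr)&=j+\rho(-j,i)&&(0\le i,j\le g).
\end{align*}
We always have $\rho(b,b)=g$, and $\rho(a,b)=0$ for $a\le b-2g$. So knowing
the left hand sides is equivalent to knowing $\rho(a,b)=n_w(a,b-g)$ for all
$0\le b\le g$ and $a\le b$. Now \eqref{defKR} forces $w(c)\le c+g$, so by
\eqref{recover} these numbers determine $w(c)$ for $-g<c\le0$. This
determines $w$, because $w$ commutes with $m\mapsto1-m$ and $m\mapsto m+2g$.

\end{document}
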